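# Existence, entanglement spectrum and structure factor of a bosonic Haldane insulator at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that ordinary hopping and two-body density repulsion suffice to produce a Haldane insulator in a translation-invariant chain of bosons. The model is the extended Bose-Hubbard chain at unit filling, with at most two bosons per site and repulsion up to second neighbors. In an open region of couplings that reaches arbitrarily small hopping $t$, its ground state is unique and has a gap of order $t^5$. The string order is almost saturated, the parity order vanishes, and the entire entanglement spectrum of a long interval becomes four-fold degenerate. We also derive the scaling limit of the dynamical charge structure factor in closed form. The proof is analytic and uses no numerical input.

---

The Haldane phase of spin-1 chains [1] is recognized by a bulk gap, hidden string order [2] and degenerate entanglement levels. Inversion symmetry alone protects the degeneracy [3,4]. Showing that a given Hamiltonian actually lies in this phase is a separate and harder problem. For a long time proofs were confined to valence-bond models [5,6], strongly dimerized chains [7] and their small perturbations [8]. Recently the gap of the Heisenberg chain itself was established with computer assistance [9], and that method has been extended to further models [10].

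Dalla Torre, Berg and Altman predicted a bosonic counterpart, the Haldane insulator (HI), in the extended Bose-Hubbard model (EBHM) [11]. Density-matrix renormalization group studies support the prediction [12–14]. In particular, Ejima, Lange and Fehske [13] found four-fold degenerate entanglement levels on finite rings, and a gapped dynamical structure factor concentrated at $k=\pi$. Their HI lies at $U/t\lesssim 8$. To our knowledge, all evidence for an HI in a uniform chain with density interactions is numerical or field-theoretical. The spin-chain proofs do not carry over. Valence-bond Hamiltonians contain pair hopping, and the Bose factors spoil the particle-hole symmetry that makes spin exchange reflection positive.

In this work we prove the existence of the HI, with its spectral and entanglement signatures, in the EBHM with second-neighbor repulsion. The gap is derived rather than assumed. The proof also shows that this repulsion carries the HI to $U/t\to\infty$.

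On a ring of $L$ sites with at most $n_b=2$ bosons per site, the cutoff used in Ref. [13], we consider

$$
H=\sum_j\Big[-t(b_j^\dagger b_{j+1}+{\rm h.c.})+\tfrac U2n_j(n_j-1)+V_1n_jn_{j+1}+V_2n_jn_{j+2}\Big].\tag{1}
$$

Put $S_j=n_j-1$, $N=\sum_jn_j$ and $\mu=U/2+2V_1+2V_2$. We fix couplings with $2V_2<V_1<3V_2$ and define

$$
\kappa=\frac{4\sqrt2}{4V_2-V_1}\Big(\frac2{V_2}+\frac1{10V_2-3V_1}\Big).\tag{2}
$$

Positive constants $c,C$ depend only on $V_1,V_2$ and may change from line to line.

**Theorem.** There are $t_0>0$ and analytic functions

$$
U_*(t)=4V_1-8V_2-6t+O(t^2),\qquad y(t)=\kappa t^2/3+O(t^3)
$$

such that the following holds for $0<t<t_0$ and $|U-U_*(t)|\le t^6$.

**(a) Gap.** For all large $L$, even or odd, $H-\mu N$ has a unique ground state. It has $N=L$ and a gap of at least $ct^5$. The limit $L\to\infty$ exists, is translation and inversion invariant, and has exponentially decaying correlations.

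**(b) Hidden order.** In this limit, uniformly in $j<l$,

$$
\big\langle S_j\,e^{i\pi\sum_{j<k<l}S_k}S_l\big\rangle=-1+O(t^c).
$$

The parity correlator $\langle e^{i\pi\sum_{j<k<l}S_k}\rangle$ tends to zero as $l-j\to\infty$.

**(c) Entanglement.** Let $p_1\ge p_2\ge\dots$ be the eigenvalues of the reduced density matrix of an interval $A$, and let $n=\min(|A|,L-|A|)$. For every $r$,

$$
\sum_{k\ge1}(p_{4k-3}-p_{4k})\le C_{r,t}\,n^{-r}.\tag{3}
$$

For large $n$, each of $p_1,\dots,p_4$ equals $\frac14+O(t^c)$. The limiting lowest level is therefore exactly four-fold degenerate.

**(d) Dynamics.** Fix $s\ge0$. Take $L\to\infty$, and then $t\to0$ with $yr\to x$. With $E_0$ the ground-state energy,

$$
(-1)^r\big\langle S_0\,e^{-s(H-E_0)/(ty^2)}S_r\big\rangle\to\int\frac{dq}{2\pi}\,\frac{4}{q^2+4}\,e^{iqx-\frac43(q^2+4)s}.\tag{4}
$$

Equation (4) is the Fourier–Laplace form of the statement

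$$
S(k,\omega)\simeq\frac{4y}{(k-\pi)^2+4y^2}\;\delta\Big(\omega-\tfrac43t\big[(k-\pi)^2+4y^2\big]\Big).\tag{5}
$$

Asymptotically, a single mode carries all the weight. Its minimum energy is $\frac{16}{27}\kappa^2t^5$, so the power of $t$ in (a) is sharp.

The mechanism starts from a classical identity. Set $a=V_1-2V_2>0$, $a'=3V_2-V_1>0$ and

$$
\begin{aligned}w_j={}&\tfrac a2(S_{j-1}+S_j+S_{j+1})(S_{j-1}+2S_j+S_{j+1})\\&+a'(1+S_{j-1}S_j+S_jS_{j+1}+S_{j-1}S_{j+1}).\end{aligned}\tag{6}
$$

Writing $U=4V_1-8V_2-2t\nu$, we have, up to a constant,

$$
H-\mu N=H_0+tB,\qquad H_0=\sum_jw_j,\qquad B=T+\nu\sum_j(1-S_j^2),\tag{7}
$$

where $T=-\sum_j(b_j^\dagger b_{j+1}+{\rm h.c.})$. Both lines of Eq. (6) are nonnegative. They vanish together exactly when the triple contains at most one zero and its nonzero entries alternate in sign.

We call the zero-energy configurations *admissible*. In them, empty and doubly occupied sites alternate, and singly occupied sites are at least three sites apart. The singly occupied sites are domain walls of the density wave $2020\ldots$, and $\mathcal N$ denotes their number. Walls disorder the density wave but preserve string order.

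At first order a wall hops across an empty site with amplitude $t$, and across a doubly occupied site with amplitude $2t$. Wall pairs are created at third order, through $2020\leftrightarrow1201$ and its mirror image. We therefore introduce the comparison Hamiltonian

$$
H^*=H_0/t+\sum_{\rm moves}R_\chi\,|\chi\rangle\langle\chi| .\tag{8}
$$

There are two kinds of moves.

- A *hop* has $\chi=|\xi\rangle-|\xi'\rangle$, where $\xi,\xi'$ are admissible six-site configurations related by a wall hop between the two middle sites. The rate $R_\chi$ is 1 or 2, as above.
- A *pair move* has $\chi=|\xi\rangle-y|\xi'\rangle$ and $R_\chi=3$. Here $\xi'$ is an admissible wall-free configuration on eight sites, and $\xi$ results from creating walls on its third and sixth sites. We call such walls a *contact pair*.

A contact pair blocks one hop of each rate. Hence, restricted to admissible configurations,

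$$
H^*=T+3\mathcal N-3y\sum(|\xi\rangle\langle\xi'|+{\rm h.c.})+3y^2\sum|\xi'\rangle\langle\xi'|,\tag{9}
$$

with sums over pair moves. The state $\psi_*\propto\sum_{\xi\ \rm admissible}y^{\mathcal N(\xi)/2}|\xi\rangle$ has zero energy and describes a wall gas of density close to $y$.

This picture builds on the dilute-wall theory of frustrated Ising models [15], and on the relation of their disorder lines to Glauber dynamics [16,17]. The obstacle to a proof is one of scale. The corrections to Eq. (9) are of order $t$, whereas the gap of $H^*$ is only of order $y^2\sim t^4$. Stability theorems for perturbations that are small in norm therefore do not apply. In the Supplementary material we rotate the corrections into terms that are small as quadratic forms, and then expand on the diffusive scale of the wall gas.

In summary, density repulsion alone stabilizes a gapped HI of constrained bosons, with four-fold entanglement degeneracy and the structure factor (5). The result extends to every finite $n_b$ if a three-body repulsion is added, and this repulsion can be arbitrarily weak when $V_1$ is close to $3V_2$. The argument does not cover $V_2=0$ or $n_b=\infty$. It gives no numerical value for $t_0$ and does not determine the phase boundaries.

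## Supplementary material

Throughout, $t$ is small. A *word* is a configuration $(S_j)$ on an interval, and its *boundary data* are its first two and last two letters. An admissible word defines bond heights $h=\pm\frac12$ through $S_j=h_{j+1/2}-h_{j-1/2}$. The sign $\sigma_{j+1/2}=2(-1)^jh_{j+1/2}$ changes exactly at the walls.

### A. Gap of the wall gas

Let $H_I^*$ be the sum of the terms of Eq. (8) inside an interval $I$, and let $G_I$ project onto its kernel. Moves preserve admissibility and boundary data, and $H_I^*\ge c/t$ on inadmissible words.

Fix boundary data $\alpha,\beta$. An admissible word is then an arrangement of walls, with prescribed parity and spacing at least three, on $|I|-4-e(\alpha)-e'(\beta)$ consecutive sites, where $0\le e,e'\le2$. Any two arrangements are connected by annihilating pairs and sliding walls. For $|I|\ge9$ the kernel is thus $\mathbb C^6\otimes\mathbb C^6$, with orthonormal basis $|\alpha,\beta\rangle\propto\sum_\xi y^{\mathcal N(\xi)/2}|\xi\rangle$.

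*Joining intervals.* On $n$ available sites, the total weight of the arrangements of given parity is $[\zeta_n(y)\pm\zeta_n(-y)]/2$. Here $\zeta_n=\zeta_{n-1}+y\zeta_{n-3}$ and $\zeta_0=\zeta_{-1}=\zeta_{-2}=1$. The recursion has one root $r(y)=1+y+O(y^2)$ and two of size $O(|y|^{1/2})$. It follows that

$$
\sum_\xi y^{\mathcal N(\xi)}=f(\alpha)f'(\beta)\,r(y)^{|I|}\big[1+O(e^{-y|I|})\big],
$$

where $f,f'$ equal $2^{-1/2}y^{\mathcal N}[1+O(y)]$. For adjacent intervals of length at least $n\ge C/y$, this gives

$$
|\alpha,\beta\rangle_{I\cup I'}=\sum_{\beta',\alpha'}\Omega_0(\beta',\alpha')\,|\alpha,\beta'\rangle_I|\alpha',\beta\rangle_{I'}+O(e^{-yn}).\tag{S1}
$$

Here $\Omega_0=\sqrt{f'(\beta')f(\alpha')}$ if $\beta'\alpha'$ is admissible, and $\Omega_0=0$ otherwise. This is a unit vector, symmetric under $S\to-S$. Up to $O(\sqrt y)$ it is the equal superposition of the two wall-free junctions.

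**Lemma 1.** With $\gamma=cy^2$, for $|I|\ge1/y$,

$$
H_I^*\ge\gamma(1-G_I),\qquad y^2\mathcal N_I\le C(H_I^*+y^3|I|).\tag{S2}
$$

*Proof.* Let $n=|I|$. Take an admissible vector $\psi$ with fixed boundary data, and put $E=\langle\psi,H_I^*\psi\rangle$. For a pair $p$ of consecutive interior walls of $\xi$, slide the left wall to contact and annihilate the pair. This takes at most $n$ moves, and each move in a given configuration is used by at most $n$ choices of $(\xi,p)$. By Cauchy–Schwarz,

$$
\sum_{(\xi,p)}|\psi(\xi)-y\psi(\xi\setminus p)|^2\le n^2E .
$$

Let $\psi_k$ be the component with $k$ interior walls. Each word equals $\xi\setminus p$ for at most $n^2$ choices, so

$$
\sqrt{k+1}\,\|\psi_{k+2}\|\le e_k+yn\|\psi_k\|,\qquad\sum_ke_k^2\le n^2E.\tag{S3}
$$

Squaring and summing gives $\mathcal N_I\le3+2y^2n^2+2n^2H_I^*$, which also holds on inadmissible words. Cutting $I$ into pieces of length of order $1/y$ proves the second claim.

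For the first claim, subtract a ground state from $\psi$ so that its lowest component, $\psi_0$ or $\psi_1$, sums to zero. That component has norm at most $Cn\sqrt E$, by the Poincaré inequality on a path. Iterating Eq. (S3) produces the summable factors $(yn)^j/\sqrt{j!}$. Thus $\|\psi\|\le C(yn)\,n\sqrt E$, which is the claim for bounded $yn$.

Divide a longer interval into pieces $I_i$ with lengths between $C/y$ and $2C/y$, and put $F_i=1-G_{I_i\cup I_{i+1}}$. By Eq. (S1), for $C$ large,

$$
\|G_{I_1\cup I_2}G_{I_2\cup I_3}-G_{I_1\cup I_2\cup I_3}\|\le\tfrac14 .
$$

Any two projectors satisfy $FF'+F'F\ge-\|FF'-F\wedge F'\|(F+F')$, and the norm is unchanged on taking complements [6]. Hence $(\sum F_i)^2\ge\frac12\sum F_i$. Since $H_I^*\ge cy^2\sum F_i$ and the kernels agree, the claim follows. ∎

### B. Reduction of the EBHM to the wall gas

Call a number-conserving operator $v$ on an interval $I$ of bounded length *negligible* if

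$$
\pm v\le C\,(tH_I^*+t^5\mathcal N_I+t^7).\tag{S4}
$$

**Lemma 2.** One can choose $U_*$ and $y$ so that, for $|U-U_*|\le t^6$,

$$
t^{-1}\,\mathcal U(H-\mu N)\,\mathcal U^\dagger={\rm const}+H^*+\sum_jv_j ,
$$

with $v_j$ negligible and supported near $j$. Here $\mathcal U$ is a circuit of bounded depth, whose gates have bounded range, conserve $N$ and equal $1+O(t)$.

*Proof. Step 1: block diagonalization.* We use the local scheme of Ref. [18]. Conjugate Eq. (7) by $e^\Gamma$, with $\Gamma=\sum_{k=1}^7t^k\Gamma_k$. The coefficient of $t^k$ is $Z_k=[\Gamma_k,H_0]+Y_k$. Here $Y_k$ is a sum of translates of a real symmetric local operator $Y$ fixed by the lower orders.

Enlarge the support of $Y$ by two sites at each end to an interval $I$, and let $\Pi$ project onto the admissible words on $I$. Take for $\Gamma_k$ the sum of translates of $H_{0,I}^{-1}(1-\Pi)Y\Pi-{\rm h.c.}$ Then $Z_k$ is the sum of translates of

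$$
\Pi Y\Pi+(1-\Pi)Y(1-\Pi).
$$

We keep all expressions inversion symmetric by averaging over reflections of windows of even length. Since $1-\Pi\le CtH_I^*$, any bounded term acting only within inadmissible words is negligible. We may therefore translate terms, enlarge their windows, and compare them on admissible words alone.

*Step 2: leading terms.* A term of $Z_k$ contains at most $k$ boson hops, and each changes the height on one bond. Changing $\mathcal N$ requires reversing an entire domain of $\sigma$, which has at least three bonds. Thus $Z_1$ and $Z_2$ conserve $\mathcal N$, and $Z_3$ changes it only through pair moves.

The process $2020\to1201$ consists of three hops, whose Bose factors multiply to $2\sqrt2$ in every order. After one hop the energy is $a+2a'$. After two it is $a+a'$ for four orders and $a+4a'$ for the other two. No intermediate state is admissible, and the energies do not depend on other walls. Ordinary third-order perturbation theory therefore gives the matrix element

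$$
-\frac{2\sqrt2}{a+2a'}\Big(\frac4{a+a'}+\frac2{a+4a'}\Big)=-\kappa .
$$

Set $y=\kappa t^2/3+y_1t^3$ and $\nu=3+O(t)$. By Eq. (9), the difference $H_0/t+\sum_kt^{k-1}Z_k-H^*$ now consists of $(\nu-3)\mathcal N$, terms $O(t)$ that conserve $\mathcal N$, terms $O(t^3)$ that change it, and negligible terms.

*Step 3: form bounds.* Let $\xi,\xi'$ be admissible words on a bounded interval $I$, with equal boundary data and $\mathcal N(\xi)=\mathcal N(\xi')+2k$, $k\ge0$. Put $\chi=|\xi\rangle-y^k|\xi'\rangle$ and $E_{\xi\xi'}=|\xi\rangle\langle\xi'|+{\rm h.c.}$ A path of moves from $\xi$ to $\xi'$ gives $|\chi\rangle\langle\chi|\le CH_I^*$. For real $\theta$ we have

$$
E_{\xi\xi'}=|\xi\rangle\langle\xi|+|\xi'\rangle\langle\xi'|-|\chi\rangle\langle\chi|\qquad(k=0),\tag{S5}
$$

$$
|\xi\rangle\langle\xi|=|\chi\rangle\langle\chi|+yE_{\xi\xi'}-y^2|\xi'\rangle\langle\xi'|\qquad(k=1),\tag{S6}
$$

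$$
\pm\theta\big(E_{\xi\xi'}-2y^k|\xi'\rangle\langle\xi'|\big)\le t|\chi\rangle\langle\chi|+\theta^2t^{-1}|\xi'\rangle\langle\xi'| .\tag{S7}
$$

Equation (S5) makes the conserving terms diagonal, up to negligible terms. A diagonal term splits into a constant, one-wall indicators, and a part supported on words with at least two walls. This uses inversion symmetry, which exchanges the two wall-free words. Inversion also exchanges the wall types $210$ and $012$, so the indicators sum to a multiple of $\mathcal N$.

To the part with at least two walls, apply Eq. (S6) in an enlarged window. This leaves off-diagonal terms $O(t^3)$ and diagonal terms $O(t^5)$. Inversion-symmetric diagonal terms $O(t^5)$ are constants plus negligible terms.

Equation (S7) disposes of $\theta E_{\xi\xi'}$, $k\ge1$, in two cases: if $\theta=O(t^4)$, or if $\theta=O(t^3)$ and $\xi'$ contains a wall. Four hops can create only one pair in a wall-free word. Apart from constants and negligible terms, we are left with

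$$
[\nu-3+tM(t,\nu)]\,\mathcal N+t^3\sum_pc_pE_p .\tag{S8}
$$

Here $M$ is a polynomial and $p$ runs over finitely many two-wall patterns modulo translation. The operator $E_p$ is the sum over positions of the creation of $p$ in a wall-free window, plus its adjoint. Its window size affects only negligible terms. The coefficients $c_p$ are inversion symmetric and independent of $t$.

*Step 4: removal of the pair source.* Conjugate once more by $e^{t^3\Gamma'}$. The generator $\Gamma'$ creates $p$ with a finitely supported real amplitude $u_p$, minus the adjoint. It commutes with $H_0$, preserves the block structure and $Z_1,Z_2,Z_3$, and adds $[\Gamma',Z_1]$ to $Z_4$.

Let $K$ be $T+3\mathcal N$ acting on two-wall patterns. It is the Laplacian of the hop graph plus 3 on contact pairs. Thus $K\mathbf 1$ equals 3 on contact pairs and 0 elsewhere, and

$$
c=c^{0}-K(u-y_1\mathbf 1),
$$

where $c^0$ is the value at $u=0$, $y_1=0$.

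Each wall separation carries two patterns. For odd separation they are mirror images. Truncate the hop graph at an odd separation $d_0$ beyond the support of $c^0$. The truncated Laplacian plus contact term is positive definite, so $K\tilde u=c^0$ has a unique solution there. By inversion symmetry it takes a single value at separation $d_0$. Call this value $-y_1$ and extend $\tilde u$ by it. The extension solves the untruncated equation. Then $u=\tilde u+y_1\mathbf 1$ has finite support and gives $c=0$.

*Step 5: tuning and remainder.* The implicit function theorem gives an analytic root $\nu_*(t)=3+O(t)$ of the bracket in Eq. (S8). Put $U_*=4V_1-8V_2-2t\nu_*$. For $|U-U_*|\le t^6$ the bracket is $O(t^5)$, so this term is negligible.

Finally, split the generators into boundedly many layers of disjointly supported terms. Product formulas exist to every order [19], so some circuit $\mathcal U$ of bounded depth agrees with $e^{t^3\Gamma'}e^\Gamma$ through order $t^7$. Each conjugated local term has bounded support and Taylor remainder $O(t^8)$. After division by $t$ this is negligible. ∎

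### C. Stability of the gap

Choose

$$
m=8\ln(1/t),\qquad\tau=m/\gamma,\qquad\ell=\lceil m^2/y\rceil ,
$$

and divide the ring into blocks $B_x$ with lengths between $\ell$ and $2\ell$. We call a quantity *tiny* if it is at most $t^{-C}e^{-m^2}$.

*Cells.* Write a block space as $(\mathbb C^6\otimes\mathbb C^6)\oplus\mathcal R$, the first summand being the ground space. Embed it in $(\mathbb C^6\oplus\mathcal R)\otimes(\mathbb C^6\oplus\mathbb C)$, sending $\mathcal R$ to $\mathcal R\otimes\mathbb C$. *Cell* $x$ consists of the right factor of $B_x$ and the left factor of $B_{x+1}$. Let $P_x$ project cell $x$ onto $\Omega_0$, and let $\Omega$ be the product of these vectors.

The $P_x$ commute and preserve the physical space, which contains $\Omega$. By Eq. (S1), $P_x-G_{B_x\cup B_{x+1}}$ is tiny. The charge of $|\alpha,\beta\rangle$ is the difference of its end heights. Hence $N-L$ is a sum of cell charges, each of which annihilates $\Omega_0$.

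Let $h_x=H^*_{B_x}$, and let $g_x^0$ be the sum of the terms of $H^*$ joining $B_x$ to $B_{x+1}$. Put $g_x=(1-P_x)g_x^0(1-P_x)$, so that $g_x^0-g_x$ is tiny. Let $v_x$ collect this difference and the $v_j$ nearest to junction $x$. Equations (S2) and (S4) give

$$
\pm v_x\le\delta\,(h_x+g_x+h_{x+1}+\gamma),\qquad\delta=Ctm^2.\tag{S9}
$$

Define $H(z,s)=\sum_x(h_x+s_xg_x+z_xv_x)$. The rotated EBHM is $H(1,1)$, up to a constant.

**Lemma 3.** With $\eta=t^c$,

$$
e^{-\tau H(1,1)}=\sum_X\ \bigotimes_iA(X_i)\bigotimes_{x\notin X}P_x,\qquad\|A(X_i)\|\le\eta^{|X_i|}.\tag{S10}
$$

The sum runs over sets of cells, $X_i$ are the connected components of $X$, and $A(X_i)$ acts on $X_i$ and conserves charge. The left side is extended by zero outside the physical space.

*Proof.* Let $\Delta$ denote the difference between the values 1 and 0 of a parameter, and put $Q_{\mathcal J}=\prod_{x\in\mathcal J}(1-P_x)\prod_{x\notin\mathcal J}P_x$. Inclusion–exclusion gives

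$$
e^{-\tau H(1,1)}=\sum_{\mathcal I,\mathcal J,\mathcal K}\big[\Delta^z_{\mathcal I}\Delta^s_{\mathcal K}\,e^{-\tau H(z,s)}\big]Q_{\mathcal J}.\tag{S11}
$$

Here $z=0$ outside $\mathcal I$. We keep $s=1$ within distance 4 of $\mathcal I\cup\mathcal J$. The set $\mathcal K$ is a subset of the remaining cells, and $s=0$ on the rest of them.

Let $X$ be the set of cells within distance 5 of $\mathcal I\cup\mathcal J\cup\mathcal K$. A block that does not lie between two cells of $X$ is decoupled and starts in its ground space, so it evolves trivially. This proves the factorized form. We now bound a term of Eq. (S11) in three ways, writing $n=|\mathcal I|+|\mathcal J|+|\mathcal K|$.

*(i) Perturbed cells.* For complex $|z_x|\le t^{-1/2}$ on $\mathcal I$, Eq. (S9) gives ${\rm Re}\,H(z,s)\ge-|\mathcal I|/\tau$. Cauchy's formula bounds the term by $C^nt^{|\mathcal I|/2}$.

The other two bounds use an exponential weight in the spirit of Ref. [20]. Put $d=\lceil m\sqrt\tau\rceil\ll\ell$. For $0\le k\le d$, let $I_k$ be $B_x\cup B_{x+1}$ enlarged by $8(d-k)$ sites at each end. The projectors $G_k=G_{I_k}$ increase with $k$, and we set $G_{d+1}=1$. Define

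$$
\Theta_x=\frac1d\sum_{k=1}^d(1-G_k),\qquad W_x=e^{m\Theta_x}.
$$

Every $w_j$ commutes with all $G_k$. A move fails to commute with $G_k$ only if it straddles an end of $I_k$. Let $f_k$ be the sum of these move terms, with any coefficients in $[0,1]$. Then $\|f_k\|\le C$, $f_kG_{k-1}=0$, and $f_k$ commutes with $G_l$ for $l\ne k$. For $0\le u\le m$ it follows that

$$
{\rm Re}\big(e^{u\Theta_x}f_ke^{-u\Theta_x}\big)-f_k=\big(\cosh\tfrac ud-1\big)\big[(G_k-G_{k-1})f_k(G_{k+1}-G_k)+{\rm h.c.}\big].
$$

The projectors $G_k-G_{k-1}$ are mutually orthogonal. The sum over $k$ therefore has norm at most $Cm^2/d^2\le C/\tau$. Replacing $g^0$ by $g$ adds a tiny error.

Now let $\mathcal S$ be a set of cells at distance at least 5 from each other and from $\mathcal I$, and put $\Theta_{\mathcal S}=\sum_{x\in\mathcal S}\Theta_x$. For $z_x,s_x\in[0,1]$ we have shown

$$
{\rm Re}\big(e^{u\Theta_{\mathcal S}}H(z,s)e^{-u\Theta_{\mathcal S}}\big)\ge H(z,s)-C|\mathcal S|/\tau.\tag{S12}
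$$

Equation (S1) also gives

$$
\|W_xP_{x-1}P_xP_{x+1}\|\le2,\qquad\|(1-P_x)W_x^{-1}\|\le2e^{-m}.\tag{S13}
$$

*(ii) Coupled cells.* Choose such a set $\mathcal S\subset\mathcal K$ with $|\mathcal S|\ge|\mathcal K|/9$. Write $\Delta^s_{\mathcal S}$ as an integral of derivatives. By Duhamel's formula each $g_x$, $x\in\mathcal S$, is inserted once, and the time integrals have total volume $\tau^{|\mathcal S|}$.

Conjugate each propagator by the $W_x$ whose $g_x$ has not yet acted. By Eq. (S12) the propagators cost $C^n$ altogether. By Eq. (S13) the initial weights cost $2^{|\mathcal S|}$, and each insertion costs $\|g_xW_x^{-1}\|\le Ct^{-1}e^{-m}$. Since $\tau t^{-1}e^{-m}\le t$, the term is bounded by $C^nt^{|\mathcal K|/9}$.

*(iii) Excited cells.* Choose $\mathcal S\subset\mathcal J$ with $|\mathcal S|\ge|\mathcal J|/9-|\mathcal I|$. All couplings near $\mathcal S$ are switched on. Hence Eqs. (S2) and (S9) give

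$$
H(z,s)\ge\gamma\Theta_{\mathcal S}-(|\mathcal I|+|\mathcal S|)/\tau .
$$

Differentiate $\|e^{\gamma u\Theta_{\mathcal S}}e^{-uH(z,s)}\psi\|^2$ for $0\le u\le\tau$ and use Eq. (S12). This yields $\|e^{m\Theta_{\mathcal S}}e^{-\tau H(z,s)}\|\le C^n$. Taking the adjoint and using Eq. (S13) bounds the term by $C^nt^{|\mathcal S|}$.

At least one of the three bounds is at most $C^nt^{n/56}$. Since $|X|\le11n$ and at most $8^{|X|}$ triples belong to $X$, the lemma follows. ∎

*Proof of (a).* We proceed as in Refs. [7,8]. Insert Eq. (S10) into ${\rm Tr}\,e^{-n\tau H(1,1)}$. Because $P_x$ has rank one on its cell, each term factorizes over connected sets of active space-time cells, called polymers. A polymer missing some time slice has weight at most $\eta^{\rm size}$. Any other polymer has size at least $n$, and its trace costs at most the total dimension, which is below $2^n$ for large $n$.

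We use the Kotecký–Preiss theorem [21]. For weights bounded by $(2\eta)^{\rm size}$ with $\eta$ small, the logarithm of the partition function is an absolutely convergent sum over clusters. The clusters of size at least $k$ through a given point contribute at most $(C\eta)^k$.

Clusters of size below $n/2$ give a contribution linear in $n$. Hence, for some $E$, the eigenvalues $E_i$ satisfy

$$
\sum_ie^{-n\tau(E_i-E)}=1+O\big(Ln(C\eta)^{n/2}\big)\qquad(n\to\infty).
$$

The ground state is therefore unique, with a gap of at least $(2\tau)^{-1}\ln(1/C\eta)\ge c\gamma$. In the units of Eq. (1) this is $ct^5$.

The matrix element $\langle\Omega|e^{-n\tau H(1,1)}|\Omega\rangle$ has the same bulk clusters. Thus $\Omega$ overlaps the ground state, which must have $N=L$. Inserting local observables into this matrix element gives the thermodynamic limit and exponential clustering by the same cluster bound. The symmetries follow from uniqueness. ∎

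Only Eq. (S9) was required of $v_x$. The conclusions thus hold also for $H(z,1)$ with $0\le z\le1$, and for $H^*$.

### D. String order and entanglement levels

Consider $O=O_1\big(\prod_xR_x\big)O_2$, where $O_1,O_2$ are bounded and act on boundedly many cells. The product runs over the cells between them. Suppose that the $R_x$ belong to a product of cell unitaries that fixes each $\Omega_0$ and commutes with every $A(X)$.

Inserting $O$ changes only those polymers that touch the insertion time and whose spatial projection meets $O_1$ or $O_2$. There are at most $C^k$ such polymers of size $k$, and their weights obey the same bound. Therefore

$$
\langle O\rangle=\langle\Omega|O|\Omega\rangle+O(\eta),\tag{S14}
$$

uniformly in the length of the string. This applies to charge strings. It also applies to the swap of two copies of the system, whose joint expansion has the form (S10) with $3\eta$ in place of $\eta$. In both cases $\mathcal U$ changes $O$ only near its ends, by $O(t)$.

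The state $\Omega$ is supported on admissible configurations, where the string operator in (b) equals $-S_j^2S_l^2$. Its wall density is $O(y)$. This proves the first claim of (b).

Let $A$ be an interval made of whole blocks. Its charge in $\Omega$ is the difference of two independent unbiased heights. Equation (S14) and the form of $\Omega_0$ then give

$$
\big\langle e^{i\theta(N_A-|A|)}\big\rangle=\cos^2(\theta/2)+O(\eta),\qquad{\rm Tr}\,\rho_A^2=\tfrac14+O(\eta).\tag{S15}
$$

*From one cut to two.* Now fix $t$. We use quasi-adiabatic continuation [22]. Along a smooth, uniformly gapped path of finite-range Hamiltonians, the ground states are related by a unitary flow. Its generator inherits the symmetries of the path, decays faster than any power, obeys Lieb–Robinson bounds and has a thermodynamic limit.

Apply this to $H(z,1)$, whose ground state at $z=0$ is $\Omega$, and append $\mathcal U^\dagger$. In the infinite chain, delete the terms of the generator that cross a block boundary. The flow factors as $(\mathcal V_-\otimes\mathcal V_+)u$, where $\mathcal V_\pm$ are charge-conserving automorphisms of the half chains. The charge-conserving unitary $u$ is supported within distance $n$ of the cut up to $O(n^{-r})$, for every $r$.

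The limit state is thus a vector in $\mathcal H_-\otimes\mathcal H_+$, with each half chain acting irreducibly on its factor. Its Schmidt weights $\lambda_i$ and integer left charges $q_i$ are those of $u\Omega$.

On the ring, choose blocks and circuit layers identically around both ends of $A$, out to a distance of order $n$. The same deletion gives

$$
\Psi=(\mathcal V_A\otimes\mathcal V_{A^c})\,u_1u_2\,\Omega+O(n^{-r}),
$$

where $u_1,u_2$ are truncated translates of $u$ on disjoint sets of cells. The ordered spectrum of $\rho_A$ is therefore within $O(n^{-r})$ of $\{\lambda_i\lambda_j\}$ in $\ell^1$. Likewise, $N_A-|A|$ converges in law to $q-q'$, with $q,q'$ drawn independently from the $q_i$ with weights $\lambda_i$. This combination of single-cut spectra was described in Ref. [23].

*Inversion.* Inversion about the cut preserves the limit state, so it is implemented by a unitary exchanging $\mathcal H_-$ and $\mathcal H_+$ (cf. Refs. [3,4]). By irreducibility it maps the left charge to the right charge plus an integer $k_0$. Paired Schmidt vectors have opposite charges. Hence the multiset $\{(\lambda_i,q_i)\}$ is invariant under $q\to k_0-q$.

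Suppose $k_0$ were even. Then $\phi(\theta)=\sum_i\lambda_ie^{i\theta(q_i-k_0/2)}$ would be real, continuous and $2\pi$-periodic, with $\phi(0)=1$. Equation (S15) gives $\phi^2=\cos^2(\theta/2)+O(\eta)$, so $\phi=\cos(\theta/2)+O(\sqrt\eta)$ on $[-\pi,\pi]$. The probability of $q=k_0/2+2$ would then be

$$
\frac1{2\pi}\int_{-\pi}^{\pi}\phi(\theta)\cos2\theta\,d\theta=-\frac2{15\pi}+O(\sqrt\eta)<0 .
$$

So $k_0$ is odd, and $q\to k_0-q$ has no fixed point. Every $\lambda_i$ has even multiplicity, and every product $\lambda_i\lambda_j$ has multiplicity divisible by four. This proves Eq. (3).

The parity correlator tends to $|\sum_i\lambda_i(-1)^{q_i}|^2=0$. Finally, Eq. (S15) gives $\frac12\ge\lambda_1=\lambda_2\ge\sum_i\lambda_i^2=\frac12-O(\eta)$. This completes (b) and (c). ∎

### E. Scaling limit of the structure factor

*Comparison with the wall gas.* Since $s/y^2\le\tau$ and $|r|\ll\ell$, both densities in Eq. (4) can be placed in one block and one time slice. Expand that slice as in Lemma 3, treating the two adjacent cells as members of $\mathcal I$ when measuring distances.

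The weights commute with the densities, so the three bounds persist, with a constant loss in the exponent of (iii). Terms with $\mathcal I=\emptyset$ do not involve $v_x$. All other terms, all other polymers and the rotation $\mathcal U$ contribute $O(t^c)$. It therefore suffices to prove Eq. (4) for $H^*$.

*The Markov process.* On states $f\psi_*$, the operator $-H^*$ acts as a reversible Markov generator $\mathcal L$. Walls hop at rates 1 and 2. Contact pairs annihilate at rate 3 and are created at rate $3y^2$. Let $\mathcal E$ be the Dirichlet form, and take norms with respect to $|\psi_*|^2$ as $L\to\infty$.

An even number $k$ of given sites all carry walls with probability at most $y^k$, as one sees by removing them. On an interval of length $O(1/y)$, the numbers $\mathcal N$ of walls and $\mathcal C$ of contact pairs thus obey $\langle\mathcal N^2\rangle\le C$ and $\langle\mathcal C^2\rangle\le Cy$.

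Assign to a wall at $j$ the position $j+S_{j+1}/6$. Hops of rate 1 and 2 then have lengths $4/3$ and $2/3$, so rate times length is always $D=4/3$. Regard $\sigma$ as a step function with jumps at these positions. For $\varphi\in C_c^\infty$ put

$$
F_\varphi=\int\sigma(x/y)\,\varphi(x)\,dx .
$$

Constants below may depend on $\varphi$.

For a wall with both hops available, the first-order Taylor terms cancel. It contributes $2Dy^2\sigma_{\rm left}\varphi'+O(y^3)$ to $\mathcal LF_\varphi$. A contact pair $p$ with exterior sign $\sigma_p$ lacks two hops, each of which would contribute $2Dy\sigma_p\varphi+O(y^2)$. Hence

$$
\mathcal L_{\rm hop}F_\varphi=Dy^2F_{\varphi''}-4Dy\sum_{p\ \rm contact}\sigma_p\varphi(yp)+O(y^2\mathcal C+y^3\mathcal N).
$$

Test the contact sum against $f$, and replace $f(\xi)$ by $f(\xi\setminus p)$. By Cauchy–Schwarz the error in the sum is at most $C\sqrt{y\,\mathcal E(f,f)}$. Detailed balance turns what remains into $y^2$ times a sum over the places where a pair can be created. That expression equals $yF_\varphi+O(y^2(1+\mathcal N))$.

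A pair move changes $F_\varphi$ by $O(y)$, so these moves add at most $Cy^{3/2}\mathcal E(f,f)^{1/2}$ to $\mathcal E(F_\varphi,f)$. With $\mathcal A=D(4-\partial_x^2)$ we obtain

$$
\big|y^{-2}\mathcal E(F_\varphi,f)-\langle F_{\mathcal A\varphi},f\rangle\big|\le C\sqrt y\,\big(y^{-2}\mathcal E(f,f)+\|f\|^2\big)^{1/2}.
$$

*The limit.* Put $R_y=(1+H^*/y^2)^{-1}$. The last estimate gives $R_yF_{(1+\mathcal A)\varphi}-F_\varphi\to0$. Now $|F_\varphi|\le\|\varphi\|_1$, and $(1+\mathcal A)C_c^\infty$ is dense in $L^1$. Thus $R_y^nF_\varphi-F_{(1+\mathcal A)^{-n}\varphi}\to0$ for all $n$ and all $\varphi\in L^1$.

By Sec. A, the static correlation of $\sigma$ at distance $x/y$ is asymptotic to $[r(-y)/r(y)]^{|x|/y}\to e^{-2|x|}$. Its Fourier transform is $4/(q^2+4)$. Polynomial approximation on $[0,1]$ extends the convergence of matrix elements from powers of $R_y$ to $e^{-sH^*/y^2}$.

Finally, take $\varphi\ge0$ of unit mass, supported within $\epsilon$ of $x$. Then $F_\varphi=(-1)^rS_r$ unless a wall lies in that neighborhood, which has probability $O(\epsilon)$. Letting $\epsilon\to0$ proves (d). ∎

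### F. Larger boson cutoff

Fix a finite $n_b\ge3$ and add $\frac{U_3}6\sum_jn_j(n_j-1)(n_j-2)$ to Eq. (1), with $U_3>6(3V_2-V_1)$. Distribute each on-site term equally among the three $w_j$ that contain its site.

The first line of Eq. (6) is nonnegative for all integers $S_j\ge-1$. Suppose the largest entry of a triple is $M\ge2$. The second line is multilinear, so checking the corners of $[-1,M]^3$ bounds it below by $-2a'(M-1)$. The added part is at least $U_3(M-1)/3$, which makes $w_j$ strictly positive.

The admissible words are therefore unchanged. So are Eq. (9) and the third-order paths that determine $\kappa$. The theorem holds as stated, with $U_*$, $y$ and the constants now depending also on $n_b$ and $U_3$.
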